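\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[T1]{fontenc}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Repair}{\textup{\textsc{Repair}}}

\title{Perfect Simulation of Las Vegas Algorithms via Local Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Las Vegas algorithms, named by Babai (1979), come in two kinds. One runs for a bounded time and reports its own failures; the other runs for a random time and never fails. Restarting turns the first kind into the second and keeps the output distribution of a successful run. Fu, Jiang and Yin proved that such a conversion also exists in the \LOCAL{} model, where failures are reported only locally, at a polylogarithmic cost in rounds.

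We give a short, self-contained proof of their theorem, with a better bound. If the given algorithm takes $t$ rounds on $n$ nodes and succeeds with probability at least $\gamma$, then for every $\epsilon$ the simulation takes $O\bigl(t\log^2\frac{2}{\gamma\epsilon}\log\frac{2n}{\gamma\epsilon}\bigr)$ rounds with probability at least $1-\epsilon$. The proof rests on one operation: two independent samples exchange their values inside the smallest ball whose boundary constraints survive the exchange.
\end{abstract}

\section{Introduction}

Babai~\cite{Bab79} called a randomized algorithm \emph{Las Vegas} if it stops within a known time and either answers correctly or announces a failure. The name is now used just as often for a \emph{zero-error} algorithm, which is always correct but has a random running time. On a single machine, restarting after each failure converts the first kind into the second, and the final output has exactly the distribution of a successful run. In a network, a restart requires every node to hear of the failure, which can take as many rounds as the diameter.

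\paragraph{The \LOCAL{} model.}
The $n$ nodes of a graph have distinct identifiers, local inputs and private randomness, and they talk to their neighbors in synchronous rounds~\cite{Lin92}. Messages and local computation are unrestricted. In a \emph{$t(n)$-round Las Vegas algorithm}, each node $v$ produces, within $t(n)$ rounds, an output $Y_v$ and a failure flag $F_v\in\{0,1\}$. A run \emph{succeeds} if no flag is raised. The original definition, due to Ghaffari, Harris and Kuhn~\cite{GHK18}, also asks that $\sum_v\E[F_v]<1$.

For algorithms with a random running time, we use the notion of termination under which Fu, Jiang and Yin~\cite{FJY26} prove their result. A node with nothing to do is idle and holds an output, and a message may wake it and change that output. The algorithm has \emph{terminated} once all nodes are idle and no message is in transit.\footnote{In~\cite{FJY26}, active nodes overwrite the values held by idle ones and may cancel one another's updates; see Section~2.4, Appendix~A and the proof of Theorem~1.5 there. We also share two other conventions with that paper: a node may draw a uniform real number, and the random string of a node in the simulated algorithm takes finitely many values.}

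The question is the following.
\begin{quote}
\emph{Can local computation reproduce the exact output distribution of a successful run?}
\end{quote}
Fu, Jiang and Yin showed that it can, with polylogarithmic overhead. We prove their theorem anew, in the following form.

\begin{theorem}[main theorem, informal]\label{thm:informal}
A $t(n)$-round Las Vegas \LOCAL{} algorithm with $\sum_v\E[F_v]<1$ has a zero-error \LOCAL{} simulation whose output is distributed exactly as the original output conditioned on success. For every constant $c$, the simulation takes $O(t(n)\log^3 n)$ rounds with probability at least $1-n^{-c}$.
\end{theorem}

The proof in~\cite{FJY26} first creates correlation decay by adding carefully built constraints. It then undoes their effect with a recursive filtering procedure, analyzed by a potential function. Network decomposition, clustering and a substitution gadget handle multiple failures. We need none of these. Instead we impose the constraints ``node $v$ does not fail'' one at a time, and find that only a few are violated when their turn comes. A violated constraint is repaired by swapping the current sample with an independent one inside a small ball. The same swap shows that the required part of the second sample can be generated locally.

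\subsection{A sampling lemma in the \LOCAL{} model}

As in~\cite{FJY26}, we work in the variable setting of the Lov\'asz local lemma (LLL). An \emph{LLL instance} consists of independent variables $(X_i)_{i\in U}$ with finite domains, and \emph{bad events} $(A_v)_{v\in V}$, where $|V|=n$. The event $A_v$ is determined by a set $\vbl(v)\subseteq U$ of variables, and these sets cover $U$. In the \emph{dependency graph} on $V$, two nodes are adjacent if their events share a variable.

Let $\nu$ be the joint distribution of the variables, and let $\Omega$ be the set of assignments that avoid all bad events. The instance is \emph{$\gamma$-satisfiable} if $\nu(\Omega)\ge\gamma>0$. The task is to sample from
\[
\mu\triangleq\nu(\,\cdot\mid\Omega),
\]
using the dependency graph as the network. Node $v$ is given $\gamma$, the event $A_v$ and the distributions of its variables, and it outputs the values of those variables. All logarithms are binary.

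\begin{theorem}[\LOCAL{} sampling lemma]\label{thm:sampling}
There is a \LOCAL{} algorithm that outputs an exact sample from $\mu$ on every $\gamma$-satisfiable LLL instance with $n$ bad events. For every $0<\epsilon<1$, with probability at least $1-\epsilon$ it terminates within
\[
O\Bigl(\log^2\frac{2}{\gamma\epsilon}\cdot\log\frac{2n}{\gamma\epsilon}\Bigr)
\]
rounds. Its expected number of rounds is $O\bigl(\log^2\frac2\gamma\cdot\log\frac{2n}{\gamma}\bigr)$.
\end{theorem}

The corresponding bounds in \cite[Theorem~1.3]{FJY26} are $\widetilde O(\log^6 n\log^4\frac1\gamma\log^6\frac1\epsilon)$ and $\widetilde O(\log^6 n\log^4\frac1\gamma)$, where each logarithm is read as at least~$1$. Theorem~\ref{thm:sampling} implies both.

\subsection{Perfect simulation via the sampling lemma}

The next theorem is \cite[Theorem~1.5]{FJY26} with the improved bound. The short reduction in its proof is theirs.

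\begin{theorem}[main theorem, formal]\label{thm:main}
Let $\mathcal A$ be a $t(n)$-round Las Vegas \LOCAL{} algorithm that succeeds with probability at least $\gamma(n)>0$ on every $n$-node instance of a class $\mathfrak C$. There is a \LOCAL{} algorithm $\mathcal B$ with the following properties on every $n$-node instance of $\mathfrak C$.
\begin{itemize}
\item For every $0<\epsilon<1$, with probability at least $1-\epsilon$ it terminates within $t(n)\cdot O\bigl(\log^2\frac{2}{\gamma(n)\epsilon}\log\frac{2n}{\gamma(n)\epsilon}\bigr)$ rounds.
\item Its output is distributed exactly as the output of $\mathcal A$ conditioned on success.
\end{itemize}
\end{theorem}

\begin{proof}
Write $t=t(n)$. Let $X_v$ be the random string of node $v$ in $\mathcal A$, and let $A_v$ be the event $F_v=1$. Both $Y_v$ and $F_v$ are functions of the strings within distance $t$ of $v$, and $v$ can learn these functions in $t$ rounds. Taking these strings as $\vbl(v)$ gives a $\gamma(n)$-satisfiable LLL instance. Its distribution $\mu$ is that of the random strings conditioned on success.

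Neighbors in the dependency graph are within distance $2t$ in the network, so each round of the sampler of Theorem~\ref{thm:sampling} costs $2t$ rounds. Algorithm $\mathcal B$ runs this sampler, and each node $v$ outputs the value of $Y_v$ determined by the strings it holds.
\end{proof}

If $\sum_v\E[F_v]$ is bounded away from $1$, then $\gamma$ is a constant and Theorem~\ref{thm:informal} follows at once. Appendix~\ref{app:sum} reduces the general case $\sum_v\E[F_v]<1$ to $\gamma=1/10$. Theorems~\ref{thm:sampling} and~\ref{thm:main} do not use the appendix.

\section{Preliminary}

\subsection{Graph and LLL notations}

Fix a $\gamma$-satisfiable instance. Distances refer to its dependency graph. We write $B_r(v)$ and $S_r(v)$ for the sets of nodes at distance at most $r$ and exactly $r$ from $v$. For $C\subseteq V$, the sets $B_r(C)$ and $\vbl(C)$ are the corresponding unions over $v\in C$.

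Name the nodes $1,\dots,n$ in increasing order of identifiers. The algorithm only compares these names. Let $\Omega_v$ be the set of assignments that avoid $A_1,\dots,A_v$, and put $\mu_v\triangleq\nu(\,\cdot\mid\Omega_v)$. Thus $\mu_0=\nu$ and $\mu_n=\mu$. Satisfiability enters the analysis mainly through one observation: if $\mu'$ is $\nu$ conditioned on avoiding any subfamily of the bad events, then
\begin{equation}\label{eq:density}
\mu'(x)\le\nu(x)/\gamma\qquad\text{for every assignment }x.
\end{equation}

\subsection{Seams and swaps}

Fix a node $v$, and abbreviate $B_r=B_r(v)$ and $S_r=S_r(v)$. For $k\ge1$ let $U_k\triangleq\vbl(B_{k-1})$. The events in $B_{k-1}$ use only variables of $U_k$, and the events outside $B_k$ use none of them. So only the events in $S_k$ can straddle $U_k$.

Let $[x|y]_k$ be the assignment that equals $x$ on $U_k$ and $y$ elsewhere. We say that an assignment \emph{passes} $S_k$ if it avoids every $A_u$ with $u\in S_k$ and $u\le v$.

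\begin{definition}[seam and swap]
A radius $k\ge1$ is a \emph{seam} of the pair $(x,y)$ if all four of $x$, $y$, $[x|y]_k$ and $[y|x]_k$ pass $S_k$. It is \emph{blocked} if $x$ and $y$ pass $S_k$ but $k$ is not a seam. For $a\ge1$, let $\kappa_a(x,y)$ be the least seam $k\ge a$, and define the \emph{swap}
\[
\Phi_a(x,y)\triangleq\bigl([y|x]_k,\,[x|y]_k\bigr),\qquad\text{where }k=\kappa_a(x,y).
\]
\end{definition}

Every $k\ge n$ is a seam, because $S_k$ is then empty. Hence the swap is always defined.

\begin{lemma}[properties of the swap]\label{lem:swap}
Let $k=\kappa_a(x,y)$ and $(x',y')=\Phi_a(x,y)$.
\begin{enumerate}
\item We have $\nu(x')\nu(y')=\nu(x)\nu(y)$, $\kappa_a(x',y')=k$ and $\Phi_a(x',y')=(x,y)$.
\item Let $u\le v$. If $\dist(u,v)<k$, then $A_u$ occurs on $x'$ iff it occurs on $y$, and on $y'$ iff on $x$. If $\dist(u,v)=k$, it occurs on none of the four. If $\dist(u,v)>k$, it occurs on $x'$ iff on $x$, and on $y'$ iff on $y$.
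\end{enumerate}
\end{lemma}

\begin{proof}
The first identity holds because $\nu$ is a product measure. For $j<k$, the swap interchanges $x$ and $y$ on all of $\vbl(S_j)\subseteq U_k$. Being a seam is symmetric in the two assignments, so $j$ is a seam of $(x',y')$ iff it is a seam of $(x,y)$. At radius $k$, the two pairs test the same four assignments. Hence $\kappa_a(x',y')=k$, and swapping again restores $(x,y)$. Part~2 follows from the definitions of $U_k$ and of a seam.
\end{proof}

The next lemma is our only source of correlation decay. It needs no assumption on the events.

\begin{lemma}[blocked radii]\label{lem:blocked}
For $(X,Y)\sim\nu\otimes\nu$, the probability that $r$ given consecutive radii are all blocked is at most $2^{-r}$.
\end{lemma}

It is proved in Section~\ref{sec:decay}.

\section{Exposition of the Algorithm: One Bad Event}\label{sec:one}

We keep $v$ fixed and show how to turn a sample $X\sim\mu_{v-1}$ into a sample from $\mu_v$. Conditioned on avoiding $A_v$, the sample $X$ already has distribution $\mu_v$. Otherwise it has distribution $\nu(\,\cdot\mid\Delta)$, where $\Delta\triangleq\Omega_{v-1}\setminus\Omega_v$, and it must be repaired.

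\subsection{Warm-up: Repair with an ideal sample}

Suppose for now that an independent sample from $\mu_v$ is available.

\begin{lemma}[ideal repair]\label{lem:ideal}
Assume $\nu(\Delta)>0$. Let $X\sim\nu(\,\cdot\mid\Delta)$ and $Y\sim\mu_v$ be independent. Then the first component of $\Phi_1(X,Y)$ has distribution $\mu_v$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:swap} to a pair in $\Omega_{v-1}\times\Omega_{v-1}$. After the swap, both components still avoid $A_1,\dots,A_{v-1}$, and they have traded the status of $A_v$. Thus $\Phi_1$ maps $\Delta\times\Omega_v$ into $\Omega_v\times\Delta$, and vice versa. As it is an involution preserving $\nu\otimes\nu$, the pair $\Phi_1(X,Y)$ is distributed as $\nu\otimes\nu$ conditioned on $\Omega_v\times\Delta$. The first marginal of this distribution is $\mu_v$.
\end{proof}

\subsection{Repair from local information}

The ideal repair uses only the part of $Y$ near $v$, so we generate that part directly. Let $x$ be an arbitrary assignment. A \emph{patch} is a pair $\pi=(k,\tau)$, where $k\ge1$ and $\tau$ is an assignment to $U_k$. \emph{Applying} it overwrites $x$ on $U_k$ by $\tau$. Define
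\[
E_\pi\triangleq\{y:\ \kappa_1(x,y)=k\text{ and }y_{U_k}=\tau\}.
\]
The nonempty sets $E_\pi$ partition all assignments, and the ideal repair applies $\pi$ to $x$ with probability $\mu_v(E_\pi)$. Whether $y\in E_\pi$ depends only on the values of $x$ and $y$ on $\vbl(B_k)$.

The number $\mu_v(E_\pi)$ depends on distant events, but it has local lower bounds. For $r\ge1$, let $\mu_{v,r}$ be $\nu$ conditioned on avoiding every $A_u$ with $u\le v$ and $u\in B_{2r}$. For a set $E$ of assignments, put
\begin{equation}\label{eq:lambda}
\lambda_r(E)\triangleq\mu_{v,r}(E)-\gamma^{-2}\Pr_{(Y,Z)\sim\nu\otimes\nu}\bigl[Z\in E,\text{ and }r+1,\dots,2r\text{ are all blocked for }(Y,Z)\bigr].
\end{equation}
This quantity may be negative, and it is additive over disjoint sets. If $E$ is determined by $\vbl(B_r)$, then $\lambda_r(E)$ can be computed from $\gamma$ and the events in $B_{2r}$.

\begin{lemma}[local lower bound]\label{lem:lower}
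If $E$ is determined by $\vbl(B_r)$, then $\lambda_r(E)\le\mu_v(E)$.
\end{lemma}

It is proved in Section~\ref{sec:decay}. Algorithm~\ref{alg:repair} hands out probability to the patches as these bounds improve, until the total passes a random threshold $\theta$.

\begin{algorithm}[ht]
\caption{\Repair$(x;v,\theta)$, where $\theta\in[0,1)$}\label{alg:repair}
set $p(\pi)\gets0$ for every patch $\pi$\;
\For{$r=1,2,\dots$}{
  \ForEach{patch $\pi=(k,\tau)$ with $k\le r$, in lexicographic order}{
    $p(\pi)\gets\max\{p(\pi),\lambda_r(E_\pi)\}$\;
    \If{$\sum_{\pi'}p(\pi')>\theta$}{apply $\pi$ to $x$ and \Return\;}
  }
}
\end{algorithm}

If the call returns in iteration $r$, we say that its \emph{radius} is $2r$ and its \emph{footprint} is $B_{2r}(v)$. The procedure is local in two senses.
\begin{enumerate}
\item[(L1)] Its first $r$ iterations depend only on $\gamma$, $\theta$, the events in $B_{2r}$, and the values of $x$ on their variables.
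\item[(L2)] Every event containing a changed variable lies in the footprint, since such an event lies in $B_k$ and $k\le r$.
\end{enumerate}

\begin{lemma}[local repair]\label{lem:repair}
\Repair$(x;v,\theta)$ returns for every $x$ and $\theta$. If $\theta$ is uniform in $[0,1)$, then:
\begin{enumerate}
\item for every $x$, it applies each patch $\pi$ with probability exactly $\mu_v(E_\pi)$;
\item on an input $X\sim\mu_{v-1}$ independent of $\theta$, its radius exceeds $2r$ with probability at most $2\gamma^{-2}2^{-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Imagine that the loops run forever. Let $p_r$ be the value of $p$ after iteration $r$, and let $s_r=\sum_\pi p_r(\pi)$. Lemma~\ref{lem:lower} gives $0\le p_r(\pi)\le\mu_v(E_\pi)$, so $s_r\le1$. By the additivity of $\lambda_r$ and Lemma~\ref{lem:blocked},
\begin{equation}\label{eq:mass}
s_r\ \ge\ \lambda_r\bigl(\{y:\kappa_1(x,y)\le r\}\bigr)\ \ge\ 1-\Pr_{Z\sim\mu_{v,r}}[\kappa_1(x,Z)>r]-\gamma^{-2}2^{-r}.
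\end{equation}
The probability in~\eqref{eq:mass} vanishes for $r\ge n$. Hence $s_r\to1$, and the procedure returns. Since the upper bounds $\mu_v(E_\pi)$ sum to $1$, it also follows that $p_r(\pi)\to\mu_v(E_\pi)$. Each increase of $p(\pi)$ assigns to $\pi$ a new interval of thresholds $\theta$, whose length equals that increase. This proves part~1.

For part~2, the radius exceeds $2r$ exactly when $\theta\ge s_r$, which has probability $\E[1-s_r]$. Independent samples $X\sim\mu_{v-1}$ and $Z\sim\mu_{v,r}$ both pass $S_1,\dots,S_r$, because $v$ lies in none of these spheres. So $\kappa_1(X,Z)>r$ means that $1,\dots,r$ are all blocked. By~\eqref{eq:density} and Lemma~\ref{lem:blocked}, this has probability at most $\gamma^{-2}2^{-r}$. Now average~\eqref{eq:mass} over $X$.
\end{proof}

\section{The Main Algorithm: General Case}

We first describe the sampler as a sequential process, and then carry it out in the network.

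\subsection{The sequential sampler}

\begin{algorithm}[ht]
\caption{The sequential sampler}\label{alg:seq}
draw $X^0\sim\nu$ and independent uniform $\theta_1,\dots,\theta_n\in[0,1)$, and set $X\gets X^0$\;
\For{$v=1,\dots,n$}{
  \If{$A_v$ occurs on $X$}{\Repair$(X;v,\theta_v)$\;}
}
\Return $X$\;
\end{algorithm}

Let $K$ be the number of repairs made by Algorithm~\ref{alg:seq}, and let $R$ be their largest radius, with $R=0$ if there are none.

\begin{lemma}\label{lem:seq}
The output of Algorithm~\ref{alg:seq} has distribution $\mu$. For every $0<\epsilon<1$, with probability at least $1-\epsilon$,
\[
K\le\log\frac{2}{\gamma\epsilon}\qquad\text{and}\qquad R\le2\Bigl\lceil\log\frac{4n}{\gamma^2\epsilon}\Bigr\rceil .
\]
\end{lemma}

\begin{proof}
Let $X^v$ be the assignment after the turn of $v$, and let $\xi_v\in\{0,1\}$ indicate a repair at $v$. We show by induction that $X^v$ has distribution $\mu_v$ conditioned on any possible value of $(\xi_1,\dots,\xi_v)$. This is clear for $v=0$.

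Condition on $\xi_1,\dots,\xi_{v-1}$, so that $X^{v-1}\sim\mu_{v-1}$. Then $\xi_v=0$ with probability $q_v\triangleq\nu(\Omega_v)/\nu(\Omega_{v-1})$, and in that case $X^v=X^{v-1}$ has distribution $\mu_v$. Given $\xi_v=1$, Lemma~\ref{lem:repair}(1) says that \Repair{} acts like the ideal repair, so $X^v\sim\mu_v$ by Lemma~\ref{lem:ideal}. This completes the induction, and in particular $X^n\sim\mu$.

Since $q_v$ does not depend on the earlier indicators, the $\xi_v$ are independent. Using $q(2-q)\le1$, we get
\[
\E\bigl[2^K\bigr]=\prod_{v}(2-q_v)\le\prod_v\frac1{q_v}=\frac1{\nu(\Omega)}\le\frac1\gamma .
\]
By Markov's inequality, the bound on $K$ fails with probability at most $\epsilon/2$. By Lemma~\ref{lem:repair}(2) and a union bound, $\Pr[R>2r]\le2n\gamma^{-2}2^{-r}$. This is at most $\epsilon/2$ for $r=\lceil\log\frac{4n}{\gamma^2\epsilon}\rceil$.
\end{proof}

\subsection{The distributed implementation}

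Let $V_0$ be the set of nodes whose events occur on $X^0$. These nodes will simulate the sequential sampler in their own neighborhoods.

For $C\subseteq V$, the \emph{run on $C$} is Algorithm~\ref{alg:seq}, with the same $X^0$ and $\theta$, in which only the nodes of $C$ take their turns. Calls to \Repair{} still refer to the whole instance. The \emph{full run} is the run on $V$. We call $C$ \emph{closed} if it contains all footprints of the run on $C$.

For $d\ge0$, a \emph{$d$-island} is a connected component of the subgraph induced by $B_d(V_0)$. For $v\in V_0$, let $C_v$ be the $d$-island containing $v$, for the least $d$ that makes this island closed. Such a $d$ exists, because an $n$-island is a whole component of the graph. The \LOCAL{} algorithm has three steps.

\begin{enumerate}
\item Each node $v$ draws $\theta_v$. Each variable is drawn by the least node whose event contains it, and that node tells its neighbors. Every node takes its part of $X^0$ as its output. Nodes outside $V_0$ become idle, and from then on only respond to messages.
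\item Each $v\in V_0$ collects the events, adjacency lists and values of $X^0$ and $\theta$ in the balls of radius $1,2,4,\dots$ around it, until it has identified $C_v$.
\item Each $v\in V_0$ computes the result of the run on $C_v$, sends it together with $C_v$ to all nodes of $C_v$, and becomes idle. A node takes its output from the result with the largest set that it has received.
\end{enumerate}

\begin{lemma}\label{lem:sim}
For all values of $X^0$ and $\theta$, this algorithm has the same output as Algorithm~\ref{alg:seq} and terminates within $O(1+K^2R)$ rounds.
\end{lemma}

It is proved in Section~\ref{sec:sim}.

\subsection{Wrapping up (Proof of Theorem~\ref{thm:sampling})}

By Lemmas~\ref{lem:seq} and~\ref{lem:sim}, the output has distribution $\mu$. With probability at least $1-\epsilon$, the number of rounds is
\[
O(1+K^2R)=O\Bigl(\log^2\frac{2}{\gamma\epsilon}\cdot\log\frac{2n}{\gamma\epsilon}\Bigr).
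\]
The algorithm does not depend on $\epsilon$. Summing the bounds for $\epsilon=2^{-j}$ with weights $2^{1-j}$, over $j\ge1$, gives the bound on the expectation.\qed

\section{Related Work and Discussions}

Ghaffari, Harris and Kuhn~\cite{GHK18} related the two kinds of Las Vegas \LOCAL{} algorithms for problems in which any valid output is acceptable. The distribution-preserving theorem and its reduction to the LLL setting are due to Fu, Jiang and Yin~\cite{FJY26}, the closest earlier work. Our distributed implementation also takes its plan from their Appendix~A, where active nodes form groups at growing scales and larger groups override smaller ones.

Exchanging two independent samples on a region selected by the pair is a classical device. It underlies van den Berg's uniqueness criterion for Gibbs measures~\cite{vdB93} and Sheffield's cluster swapping~\cite{She05}. The inequality in the proof of Lemma~\ref{lem:blocked} is the standard Cauchy--Schwarz bound on the density of four-cycles.

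Maintaining an exact sample while the constraints change is the subject of dynamic sampling~\cite{FVY21}. Under local lemma conditions, constraints are inserted one at a time by Wang and Yin~\cite{WY24}, by Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ26}, and by Achlioptas~\cite{Ach26}, whose repair comes from an inclusion--exclusion identity on pairs of assignments. Those works aim at polynomial sequential time.

Drawing an exact sample from improving lower bounds, as in Algorithm~\ref{alg:repair}, is also known. It appears in the work of Comets, Fern\'andez and Ferrari~\cite{CFF02} and in the ``zone of indecision'' of Anand and Jerrum~\cite{AJ22}. It is used in~\cite{FJY26} to flip a single coin of unknown bias.

\paragraph{Discussion.}
Our contribution is the swap at the first seam and its two uses, as an exact repair (Lemma~\ref{lem:ideal}) and as a source of local lower bounds (Lemma~\ref{lem:lower}). Together they make it unnecessary to modify the instance. Each repair refers to a fresh sample from $\mu_v$, so no variable is ever pinned, and the same $\gamma$ serves throughout. The applications in~\cite{FJY26}, to Gibbs distributions with strong spatial mixing and to locally checkable labelings, use the two theorems as black boxes and therefore carry over.

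Two limitations are shared with~\cite{FJY26}. Local computation and message sizes are unbounded, and an idle node is not told that its output is final. We do not address whether either can be removed.

\section{Analysis of Correlation Decay}\label{sec:decay}

\begin{proof}[Proof of Lemma~\ref{lem:blocked}]
Fix a radius $k$. Write $X=(\sigma,\tau)$ and $Y=(\sigma',\tau')$, where $\sigma,\sigma'$ are the parts on $U_k$. These four parts are independent. Let $g(\sigma,\tau)\in\{0,1\}$ indicate that $(\sigma,\tau)$ passes $S_k$, and let $q=\E[g(\sigma,\tau)]$. Two applications of the Cauchy--Schwarz inequality give
\[
\Pr[k\text{ is a seam}]
=\E_{\sigma,\sigma'}\Bigl[\bigl(\E_\tau[g(\sigma,\tau)g(\sigma',\tau)]\bigr)^2\Bigr]
\ge\Bigl(\E_\tau\bigl[(\E_\sigma[g(\sigma,\tau)])^2\bigr]\Bigr)^2\ge q^4 .
\]
Both $X$ and $Y$ pass $S_k$ with probability $q^2$. Hence $k$ is blocked with probability at most $q^2-q^4\le1/4$.

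Whether $k$ is blocked depends only on the values on $\vbl(S_k)$. Spheres whose radii differ by at least $2$ share no variable. Taking every other one of the $r$ radii therefore gives $\lceil r/2\rceil$ independent events, which all occur with probability at most $4^{-r/2}=2^{-r}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $Y\sim\mu_v$ and $Z\sim\mu_{v,r}$ be independent, and let $\mathcal G$ be the event $\kappa_{r+1}(Y,Z)\le2r$. Both samples avoid every $A_u$ with $u\le v$ and $u\in B_{2r}$. By Lemma~\ref{lem:swap}, on $\mathcal G$ the swap $\Phi_{r+1}$ therefore leaves the status of each of $A_1,\dots,A_v$ unchanged in both components. It is also an involution of $\mathcal G$ that preserves $\nu\otimes\nu$. So it preserves the distribution of $(Y,Z)$ restricted to $\mathcal G$. Since it exchanges the values on $U_{r+1}=\vbl(B_r)$, which determine $E$,
\[
\Pr[Z\in E,\ \mathcal G]=\Pr[Y\in E,\ \mathcal G]\le\mu_v(E).
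\]
If $\mathcal G$ fails, then $r+1,\dots,2r$ are all blocked, because $Y$ and $Z$ pass these spheres. By~\eqref{eq:density}, $\Pr[Z\in E,\ \neg\mathcal G]$ is thus at most the term subtracted in~\eqref{eq:lambda}. Consequently
\[
\lambda_r(E)\le\mu_{v,r}(E)-\Pr[Z\in E,\ \neg\mathcal G]=\Pr[Z\in E,\ \mathcal G]\le\mu_v(E).\qedhere
\]
\end{proof}

\section{Analysis of the Distributed Implementation}\label{sec:sim}

Fix $X^0$ and $\theta$. The argument is deterministic and uses only (L1) and (L2).

\begin{claim}\label{cla:glue}
Let $C_1,\dots,C_m$ be disjoint sets of nodes that cover $V_0$. They are all closed if and only if every footprint of the full run is contained in one of them. In that case, the final assignment of the full run satisfies:
\begin{enumerate}
\item[$(*)$] it agrees with the run on $C_j$ on $\vbl(C_j)$ for every $j$, and with $X^0$ on $\vbl(u)$ for every $u\notin\bigcup_jC_j$.
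\end{enumerate}
\end{claim}

\begin{proof}
Execute the full run and the runs on $C_1,\dots,C_m$ side by side, one node at a time. Initially, the current assignments satisfy $(*)$. Suppose they satisfy it before the turn of $u$.

If $u$ lies in no $C_j$, then $u\notin V_0$ and its variables have their initial values, so nothing happens. If $u\in C_j$, then by $(*)$ and (L1) there are three possibilities for the full run and the run on $C_j$:
\begin{itemize}
\item neither makes a repair;
\item both make the same repair, with footprint inside $C_j$;
\item both make a repair whose footprint is not contained in $C_j$.
\end{itemize}
The first two preserve $(*)$, since by (L2) no variable of an event outside $C_j$ changes. If the third ever occurs, both sides of the equivalence are false. Otherwise both are true, and $(*)$ holds at the end.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
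\emph{Correctness.} For $d\le d'$, each $d$-island lies inside a single $d'$-island, so any two islands are nested or disjoint. The maximal sets among the $C_v$ are therefore disjoint and closed, and they cover $V_0$. A node in a maximal set ends with the result of the run on that set. Every other node keeps its part of $X^0$. By Claim~\ref{cla:glue}, these are the final values of the full run.

\emph{Running time.} If $V_0$ is empty, only Step~1 is executed. Otherwise $K\ge1$, and we make two observations about the full run. Both hold because, by (L2), an event can change its status only when it lies in a footprint.
\begin{enumerate}
\item[(a)] Every node that makes a repair lies in $V_0$ or in an earlier footprint.
\item[(b)] Every node of $V_0$ lies in a footprint, its own or an earlier one.
\end{enumerate}

Put $d=KR$. By (a) and induction, the $j$-th footprint lies in $B_{jR}(V_0)\subseteq B_d(V_0)$. A footprint is connected, so it lies in a single $d$-island. By Claim~\ref{cla:glue}, all $d$-islands are closed. Thus a node $v\in V_0$ needs to examine only its $d'$-islands with $d'\le d$, and these lie inside its $d$-island $C$.

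By (b), the $K$ balls of radius $d+R$ around the repairing nodes cover $C$. Since $C$ is connected, any two of its nodes are joined by a chain of distinct such balls in which consecutive balls meet or are adjacent. They are therefore at distance at most $K(2d+2R+1)$. So a ball of radius $O(K^2R)$ around $v$ contains $B_{d+1}(C)$.

This ball suffices for Step~2. Once $v$ sees $B_{d'+1}(C')$ for a $d'$-island $C'$, it can recognize $C'$ as an island. By (L1), it can also simulate the run on $C'$ until that run ends or a footprint leaves $C'$, which decides whether $C'$ is closed. Doubling the radius costs a constant factor, and the messages of Step~3 travel inside the collected ball. Hence all activity ends within $O(K^2R)$ rounds.
\end{proof}

\appendix

\section{Fewer Than One Expected Failure}\label{app:sum}

The condition $\sum_v\E[F_v]<1$ allows the success probability to be arbitrarily small. The following lemma shows that this can happen only because of a single small ball, which can be handled in advance. Inserting it into the proof of Theorem~\ref{thm:main}, and taking $\epsilon=n^{-c}$, gives Theorem~\ref{thm:informal} as stated.

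\begin{lemma}
An LLL instance with $\sum_v\nu(A_v)<1$ can be converted, in $O(1)$ rounds, into a $\frac1{10}$-satisfiable instance on the same nodes with the same distribution $\mu$. Neighbors in the new dependency graph are within distance $6$ in the old one.
\end{lemma}

\begin{proof}
Write $w(C)=\sum_{u\in C}\nu(A_u)$ and $z=\nu(\Omega)>0$. Call $v$ \emph{heavy} if $w(B_1(v))>1/2$. Any two heavy nodes are within distance $2$, so the least heavy node $v$, if there is one, is found in $O(1)$ rounds. If there is none, leave the instance unchanged. Otherwise merge $\vbl(B_2(v))$ into one variable, distributed as $\nu$ conditioned on avoiding the events in $B_2(v)$. This preserves $\mu$ and adds edges only inside $B_3(v)$. It raises $z$ to $z/z'$, where $z'$ is the probability of avoiding the events in $B_2(v)$. We may therefore assume $z<1/10$.

Let $N$ be the number of bad events that occur under $\nu$, and let $N_+=\max\{N-1,0\}$. Since $1>\E[N]=1-z+\E[N_+]$, we have $\E[N_+]<z$. We also use the following consequence of the union bound: if $w(C)\le1/2$, then some event outside $C$ occurs with probability at least $1-z-1/2\ge2/5$.

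Suppose no node is heavy. For each $u$, some event outside $B_1(u)$ occurs with probability at least $2/5$, independently of $A_u$. Hence
\[
\E[N_+]\ge\tfrac12\sum_u\Pr[A_u,\ N\ge2]\ge\tfrac15\,w(V)\ge\tfrac15(1-z)>z,
\]
a contradiction.

So the heavy node $v$ exists, and $w(V\setminus B_1(v))<1/2$. Some event in $B_1(v)$ therefore occurs with probability at least $2/5$, independently of the events outside $B_2(v)$. When it does, $N_+$ is at least the number of events outside $B_2(v)$ that occur. Thus $z>\E[N_+]\ge\frac25\,w(V\setminus B_2(v))$. It follows that $z'\le z+w(V\setminus B_2(v))\le\frac72z$, and so $z/z'\ge\frac27$.
\end{proof}

\end{document}
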